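\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Rigidity without the Harnack inequality]{Rigidity in nonlocal phase transitions without the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savin's theorem that minimizing solutions of
$$\triangle^s u=W'(u) \quad \mbox{in } \R^n, \qquad s\in(1/2,1),$$
with an asymptotically flat zero set are one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a new and shorter proof of the main theorem of Savin \cite{S3}, on which the fractional version of De Giorgi's conjecture rests in the range $s\in(1/2,1)$.

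The energy of a function $u:\R^n\to[-1,1]$ in a bounded open set $\Omega$ is
$$J(u,\Omega)=\frac14\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dx\,dy+\int_\Omega W(u)\,dx,$$
where
$$W\in C^2([-1,1]),\quad W>0 \mbox{ in }(-1,1),\quad W(\pm1)=W'(\pm1)=0,\quad W''(\pm1)>0.$$
We call $u$ a global minimizer if, for each such $\Omega$, the energy is finite and cannot be lowered by changing $u$ in $\Omega$. In that case
\begin{equation}\label{eq}
\triangle^s u=W'(u),\qquad\mbox{where}\quad \triangle^s u(x):=PV\int_{\R^n}\frac{u(x+z)-u(x)}{|z|^{n+2s}}\,dz.
\end{equation}
As in \cite{S3}, the set $\{u=0\}$ is said to be asymptotically flat if
\begin{equation}\label{af}
\{u=0\}\cap B_{l_k}\subset\{|x\cdot\xi_k|<\theta_k\}
\end{equation}
for some unit vectors $\xi_k$ and positive numbers with $l_k\to\infty$ and $\theta_k/l_k\to0$.

\begin{thm}[Savin]\label{TM}
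Let $s\in(1/2,1)$. Every global minimizer of $J$ in $\R^n$ with an asymptotically flat zero set is one-dimensional.
\end{thm}

It is shown in \cite{S3} that this implies the one-dimensional symmetry of all global minimizers for $n\le7$, and of monotone solutions with limits $\pm1$ for $n\le8$. For the Laplacian the theorem was proved by Savin \cite{S1}, \cite{S2}, and by a different method by Wang \cite{W}. The case $s=1/2$ is in \cite{S4}, and the case $s<1/2$ is due to Dipierro, Serra and Valdinoci \cite{DSV}.

The proof in \cite{S3}, the only one we know for $s\in(1/2,1)$, is built around a Harnack inequality for $\{u=0\}$. That inequality needs two families of barriers for the extension problem, curvature bounds at contact points, the Krylov--Safonov type measure estimates of \cite{S2}, and an energy count of the sheets of $\{u=0\}$. None of these is used here.

Our starting point is the following observation. Suppose that $\{u=0\}\cap B_l$ lies in a slab of height $\theta$, with $1\ll\theta\ll l$, and rescale by the {\it height} $\theta$. In the limit we see a minimal boundary in a slab, which must be a hyperplane. Therefore the zero set oscillates by $o(\theta)$ over distances comparable to $\theta$. This is far weaker than a Harnack inequality, but it is enough to compare the zero set directly with the Poisson integral of its boundary values. Indeed, the two are close within distance $K\theta$ of the lateral boundary, for any fixed $K$. Further inside, the harmonic function has slope at most $C/K$, and an explicit correction of size $\theta/K$ turns it into a barrier for the minimal surface equation.

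This gives improvement of flatness as long as $\theta\ge l^{1-\alpha}$, for a small $\alpha>0$. In that range we need only a rough form of the minimal surface equation for $\{u=0\}$, which we get from the one-dimensional solution minus a constant. The sliding method then completes the proof. Our intermediate Theorem \ref{IF} is weaker than Theorem 6.1 of \cite{S3}, which is local and allows bounded $\theta$. We do not reprove that statement, and Theorem \ref{TM} does not require it.

Several of the ideas are borrowed. Treating $\{u=0\}$ as an approximate viscosity solution of the minimal surface equation comes from \cite{S1}, \cite{S2}, \cite{S3}. Barriers made from the one-dimensional solution and a signed distance are classical, see \cite{ESS}, and \cite{IS}, \cite{DSV} for nonlocal operators. Harmonic approximation of minimal surfaces by comparison arguments appears in Caffarelli and C\'ordoba \cite{CC}. The closest argument to ours is that of Salib \cite{Sa}, who uses a harmonic replacement but controls its boundary values by Savin's Harnack inequality. The plan of improving flatness only down to a power of the scale and then sliding is taken from \cite{DSV}, and the sliding argument goes back to \cite{BCN}, \cite{BHM}. What we believe to be new is the use of the rescaling by the height in place of the Harnack inequality.

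Section 2 lists the known results that we use, all of which predate \cite{S3}. Section 3 contains two barrier computations, and in Section 4 they yield a mean curvature bound for $\{u=0\}$. Section 5 is about minimizers in a slab. Improvement of flatness and Theorem \ref{TM} are proved in Section 6.

\section{Notation and preliminaries}

We assume that $n\ge2$ and $s\in(1/2,1)$, and $u$ always denotes a global minimizer. We write $x=(x',x_n)$, and $B_r$, $B'_r$ are open balls in $\R^n$, $\R^{n-1}$. Constants depending only on $n$, $s$, $W$ are called universal, and $C$, $c$ denote positive universal constants. Since $-u$ is a global minimizer for the potential $W(-\,\cdot)$, each one-sided statement below has a counterpart with the signs reversed. The mean curvature of a graph is
$$H[f]:=\operatorname{div}\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}.$$
For a measurable set $E$, we let $\p E$ be the set of points $x$ such that both $E$ and $E^c$ have positive measure in every ball centered at $x$.

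We use the following five facts.

\medskip

(R) {\it Regularity.} Entire solutions of \eqref{eq} with values in $[-1,1]$ are bounded in $C^{2,\beta}(\R^n)$ by a universal constant, for some $\beta>0$. This follows by applying \cite[Proposition 2.9]{Si} to the solution and then to its first derivatives.

\medskip

(L) {\it The layer} \cite[Theorem 2]{PSV}. There is a strictly increasing $g:\R\to(-1,1)$ with $g(0)=0$ and
$$1-|g(t)|\le C|t|^{-2s},$$
such that $g(x\cdot\nu)$ solves \eqref{eq} for each unit vector $\nu$. Up to translations, it is the only monotone one-dimensional solution with limits $\pm1$ at $\pm\infty$.

\medskip

(D) {\it Density estimate} \cite[Theorem 1.4]{SV2}. If $|u(x)|\le1-\kappa$ with $\kappa\in(0,1)$, then each of the sets $\{u>1/2\}$ and $\{u<-1/2\}$ has measure at least $cR^n$ in $B_R(x)$, for all $R\ge R(\kappa)$.

\medskip

(C) {\it Compactness} \cite[Theorem 1.3]{SV1}, with the energy bound \cite[Theorem 1.3]{SV2}. If $u_k$ are global minimizers and $r_k\to\infty$, then a subsequence of $u_k(r_k\,\cdot)$ converges in $L^1_{loc}$ to $\chi_E-\chi_{E^c}$, where $E$ locally minimizes perimeter in $\R^n$.

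\medskip

(M) {\it Monotonicity formula} \cite[Chapters 5 and 9]{G}. If $E$ locally minimizes perimeter in $\R^n$ and $0\in\p E$, then $r^{1-n}\operatorname{Per}(E,B_r)$ is nondecreasing in $r$ and at least $|B_1'|$, and it is constant only if $E$ is a cone. When perimeter minimizers converge in $L^1_{loc}$, their perimeter measures converge weakly.

\medskip

We fix a universal $\kappa\in(0,1/4)$ such that
\begin{equation}\label{cvx}
W''(t)\ge c\qquad\mbox{if}\quad 1-2\kappa\le|t|\le1.
\end{equation}
By (D) and continuity there is a universal $R_0$ such that
\begin{equation}\label{R0}
|u(x)|\le1-\kappa\quad\Longrightarrow\quad u\mbox{ has a zero in }B_{R_0}(x).
\end{equation}

\section{Barriers}

The first lemma says how fast $u$ approaches $\pm1$ away from its zero set.

\begin{lem}\label{decay}
If $u>0$ in $B_R(x)$, then $u(x)\ge1-CR^{-2s}$.
\end{lem}

\begin{proof}
We may assume that $x=0$, $R\ge2R_0$ and $u(0)<1$. By \eqref{R0} we have $u>1-\kappa$ in $B_{R/2}$, so $v:=1-u$ satisfies $\triangle^sv\ge cv$ there by \eqref{cvx}. Fix a smooth $\psi\ge0$ with $\psi(0)=0$ and $\psi=2$ outside $B_{1/2}$. The function $v-\psi(\cdot/R)$ is positive at $0$ and nonpositive outside $B_{R/2}$, so it has a global maximum at some $y\in B_{R/2}$. Hence
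$$c\,v(0)\le c\,v(y)\le\triangle^sv(y)\le R^{-2s}(\triangle^s\psi)(y/R)\le CR^{-2s}.$$
\end{proof}

Next we compute the effect of bending the level sets of the layer.

\begin{lem}\label{bend}
Let $\rho\ge1$ and $r\ge\rho^{1/3}$, and let $d\in C^3(B_r)$ satisfy
\begin{equation}\label{d}
|\nabla d|=1,\qquad|D^2d|\le C\rho^{-1},\qquad|D^3d|\le C\rho^{-2}.
\end{equation}
Set $t:=d(0)$ and $\nu:=\nabla d(0)$. Then
$$\int_{B_r}\frac{g(d(z))-g(t+\nu\cdot z)}{|z|^{n+2s}}\,dz=A\,\triangle d(0)+O\big(\rho^{-1-\frac{2s-1}{3}}\big),$$
with $A\ge a(t)$ for a positive continuous function $a$. Both $a$ and the constant in the error term are universal.
\end{lem}

\begin{proof}
Rotate so that $\nu=e_n$, and let $R:=\rho^{1/3}$. The remainder $q(z):=d(z)-t-z_n$ satisfies
$$|q(z)|\le C\rho^{-1}|z|^2,\qquad \Big|q(z)-\frac12\,z\cdot D^2d(0)z\Big|\le C\rho^{-2}|z|^3.$$
Since $g'$ and $g''$ are bounded by (R),
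$$g(d(z))-g(t+z_n)=\frac12\,g'(t+z_n)\,z\cdot D^2d(0)z+O\big(\rho^{-2}(|z|^3+|z|^4)\big).$$
Differentiating $|\nabla d|^2=1$ gives $D^2d(0)e_n=0$, so the quadratic form involves only $z'$. By rotational symmetry in $z'$, the integral over $B_R$ equals
$$A\,\triangle d(0)+O(\rho^{-2}R^{4-2s}),\qquad A:=\frac1{2(n-1)}\int_{B_R}\frac{g'(t+z_n)\,|z'|^2}{|z|^{n+2s}}\,dz.$$
We define $a(t)$ by the same formula with $B_1$ in place of $B_R$.

Now let $R_j:=2^jR$, $j\ge0$. In $B_r\cap\{R_j\le|z|<2R_j\}$ we have $|q|\le\sigma:=C\rho^{-1}R_j^2$, and so
$$|g(d(z))-g(t+z_n)|\le g(t+z_n+\sigma)-g(t+z_n-\sigma).$$
The integral of the right side over $z_n\in\R$ is $4\sigma$. Thus this region contributes at most
$$CR_j^{-n-2s}R_j^{n-1}\sigma\le C\rho^{-1}R_j^{1-2s}.$$
As $2s>1$, the sum over $j$ is at most $C\rho^{-1}R^{1-2s}$. By the choice of $R$, both errors are $O(\rho^{-1-(2s-1)/3})$.
\end{proof}

\section{Estimates for $\{u=0\}$}

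In this section we show that, at a large scale $\rho$, the zero set solves the minimal surface equation in the viscosity sense with a relative error $\rho^{-\gamma}$, where
$$\gamma:=\frac{2s-1}{7}.$$

\begin{prop}\label{visc}
Let $\rho\ge C$, and let $f\in C^3(B'_\rho)$ satisfy $f(0)=0$ and
$$|D^kf|\le\rho^{1-k},\qquad k=1,2,3.$$
If $u(0)=0$ and $u>0$ in $B_\rho\cap\{x_n>f(x')\}$, then
$$H[f](0)\ge-C\rho^{-1-\gamma}.$$
\end{prop}

\begin{proof}
Set
$$\eta:=\rho^{-1-\gamma},\qquad r:=\rho^{1-\gamma},\qquad m:=\frac{\eta r^2}{16}=\frac{\rho^{1-3\gamma}}{16}.$$
We have $2s(1-3\gamma)>1+\gamma$ and $(2s-1)/3>\gamma$. Hence, as $\rho\to\infty$,
\begin{equation}\label{small}
m^{-2s},\quad r^{-2s},\quad\rho^{-1-\frac{2s-1}3}\quad\mbox{are all }o(\eta).
\end{equation}

To make the contact strict, let
$$\varphi(x):=x_n-f(x')-\eta|x|^2.$$
For large $\rho$ we have $\p_n\varphi\ge1/2$ and $|\nabla\varphi|\le2$ in $B_\rho$, and $\rho^{-1}\varphi(\rho\,\cdot)$ is universally bounded in $C^3(B_1)$. Therefore the signed distance $d$ to the surface $\{\varphi=0\}$, taken with the sign of $\varphi$, satisfies \eqref{d} in a ball $B_{c\rho}\supset B_{3r}$ (see \cite[Section 14.6]{GT}). At the origin
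$$\triangle d(0)=\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}(0)=-H[f](0)+O(\eta),$$
and the oscillation of $\triangle d$ in $B_r$ is at most $Cr\rho^{-2}=C\eta$. So it suffices to find a point $x^*\in B_r$ with
\begin{equation}\label{goal}
\triangle d(x^*)\le C\eta.
\end{equation}

Consider the inequality
\begin{equation}\label{slide}
g(d-\tau)-\eta\le u\qquad\mbox{in }\overline B_{2r}.
\end{equation}
It holds for large $\tau$. It fails at the origin for $\tau\le-1$, since $\eta<g(1)$. Let $\tau>-1$ be the least value for which it holds, and let $x^*\in\overline B_{2r}$ be a point of equality.

We claim that $x^*\in B_r$. Let $r\le|x|\le2r$. If $u>0$ in $B_m(x)$, then $u(x)>1-\eta$ by Lemma \ref{decay} and \eqref{small}. Otherwise $u(y)\le0$ for some $y\in B_m(x)$. Then $y_n\le f(y')$ and $|y|\ge r/2$, so $\varphi(y)\le-\eta r^2/4=-4m$. It follows that $d(y)\le-2m$ and $d(x)\le-m$, and by (L) and \eqref{small}
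$$g(d(x)-\tau)-\eta\le g(1-m)-\eta<-1.$$
In both cases \eqref{slide} is strict at $x$, which proves the claim.

Let $t:=d(x^*)-\tau$ and $\nu:=\nabla d(x^*)$. Then $u(x^*)=g(t)-\eta$, and
$$u(x^*+z)-u(x^*)\ge g(d(x^*+z)-\tau)-g(t)\qquad\mbox{for }|z|<r.$$
From the equation for $u$ at $x^*$ we subtract the equation for $g(t+\nu\cdot z)$ at $z=0$. The region $|z|\ge r$ contributes $O(r^{-2s})$. In $B_r$ we apply Lemma \ref{bend} to $d(x^*+\cdot)-\tau$. By \eqref{small},
\begin{equation}\label{contact}
W'(g(t)-\eta)-W'(g(t))\ge A\,\triangle d(x^*)-o(\eta).
\end{equation}
To prove \eqref{goal} we may assume that $\triangle d(x^*)\ge0$. If $|g(t)|\ge1-\kappa$, then the left side of \eqref{contact} is at most $-c\eta$ by \eqref{cvx}, which is impossible for large $\rho$. Thus $|t|\le C$ and $A\ge c$. The left side of \eqref{contact} is at most $C\eta$, and \eqref{goal} follows.
\end{proof}

\section{Minimizers in a slab}

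The next lemma takes the place of the Harnack inequality.

\begin{lem}\label{slab}
For each $N\ge1$ there is $M\ge4N$, depending only on $N$ and universal constants, with the following property. If $\theta\ge M$ and
$$0\in\{u=0\}\cap B_{M\theta}\subset\{|x_n|\le2\theta\},$$
then

1) $\{u=0\}\cap B_{N\theta}\subset\{|x_n|\le\theta/N\}$,

2) $u$ has opposite signs in the two components of $B_{M\theta}\cap\{|x_n|>2\theta\}$.
\end{lem}

\begin{proof}
Suppose there are counterexamples $u_k$, $\theta_k$ with $M_k\to\infty$. By (C), a subsequence of $v_k:=u_k(\theta_k\,\cdot)$ converges in $L^1_{loc}$ to $\chi_E-\chi_{E^c}$, with $E$ a perimeter minimizer. By (D), every limit of zeros of the $v_k$ belongs to $\p E$. In particular $0\in\p E$.

Each $v_k$ has constant sign in each of the caps $B_{M_k}\cap\{\pm x_n>2\}$. Hence $\chi_E$ is constant almost everywhere in each of the half-spaces $\{\pm x_n>2\}$. As $r\to\infty$, the sets $r^{-1}E$ therefore converge to one of
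$$\emptyset,\qquad\R^n,\qquad\{x_n>0\},\qquad\{x_n<0\}.$$
By (M), the nondecreasing quantity $r^{1-n}\operatorname{Per}(E,B_r)\ge|B_1'|$ has a limit at infinity which is at most $|B_1'|$. So it is constant, and $E$ is a cone. Thus $E$ is itself one of these four sets, and it is a half-space since $0\in\p E$.

Now 1) holds for large $k$ because $\p E=\{x_n=0\}$, and 2) holds for large $k$ by the $L^1_{loc}$ convergence. This is a contradiction.
\end{proof}

\section{Improvement of flatness}

\begin{defn}
Let $\xi$ be a unit vector. We say that $u$ is {\it $\delta$-flat in $B_l(p)$ in the direction $\xi$} if $u(p)=0$ and
$$\pm u(p+z)>0\qquad\mbox{whenever}\quad|z|<l,\quad\pm z\cdot\xi>\delta l.$$
\end{defn}

\begin{thm}[Improvement of flatness]\label{IF}
Let $\alpha:=\gamma/5$. There are universal constants $\lambda,\delta_0\in(0,1/4)$ such that, if $u$ is $\delta$-flat in $B_l(p)$ in the direction $\xi$ and
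$$l^{-\alpha}\le\delta\le\delta_0,$$
then $u$ is $\delta/2$-flat in $B_{\lambda l}(p)$ in a direction $\bar\xi$ with $|\bar\xi-\xi|\le C\delta$.
\end{thm}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{TM}]
If $u$ has no zeros, then $u\equiv\pm1$ by Lemma \ref{decay}. Otherwise we translate so that $u(0)=0$, which preserves asymptotic flatness. We may increase $\theta_k$ in \eqref{af} so that $\theta_k\ge l_k^{1-\alpha}$, keeping $\theta_k/l_k\to0$. By part 2) of Lemma \ref{slab}, for large $k$ the function $u$ has opposite signs in the two caps $B_{l_k}\cap\{\pm x\cdot\xi_k>\theta_k\}$. We orient $\xi_k$ toward the positive one. After passing to a subsequence and rotating, we have $\xi_k\to e_n$.

\medskip

{\it Claim 1:} If $u(p)=0$ and $\pm z_n>C|z|^{1-\alpha}$, then $\pm u(p+z)>0$.

\medskip

{\it Proof:} Let $r_*:=\delta_0^{-1/\alpha}$. We take $C\ge r_*^\alpha$, so the hypothesis forces $|z|>r_*$. Fix $p$ and $z$, and let $\delta_k:=4\theta_k/l_k$. For large $k$ we have $|p|\le\theta_k$, $|z|<l_k/2$ and $\delta_k\le\delta_0$, and $u$ is $\delta_k$-flat in $B_{l_k/2}(p)$ in the direction $\xi_k$. Set
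$$r_i:=\lambda^i\,l_k/2,\qquad\eps_i:=\max\{2^{-i}\delta_k,\ r_i^{-\alpha}\}.$$
Note that $\eps_i/2\le\eps_{i+1}$, and that $\eps_i\le\delta_0$ as long as $r_i\ge r_*$. For such $i$, Theorem \ref{IF} and induction show that $u$ is $\eps_i$-flat in $B_{r_i}(p)$ in a direction $\nu_i$ with
$$|\nu_i-\xi_k|\le C\sum_{j<i}\eps_j\le C(\delta_k+r_i^{-\alpha}).$$
Choose $i$ with $r_{i+1}\le|z|<r_i$. We find that $\pm u(p+z)>0$ provided that
$$\pm z\cdot\xi_k>C(\delta_k+|z|^{-\alpha})|z|.$$
The claim follows by letting $k\to\infty$.

\medskip

{\it Claim 2:} $u$ is nondecreasing in every direction $e$ with $e\cdot e_n>0$.

\medskip

{\it Proof:} Let $|e|=1$. If $|u(q)|<1-\kappa$, then by \eqref{R0} there is a zero $p$ of $u$ in $B_{R_0}(q)$. By Claim 1 there is $T>0$, depending on $e$ but not on $q$, such that $\pm u>0$ in $B_{R_0}(q\pm\sigma e)$ for all $\sigma\ge T$. Using \eqref{R0} again, we see that $v=u$ satisfies
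\begin{equation}\label{exit}
|v(q)|<1-\kappa\quad\Longrightarrow\quad\pm v(q\pm\sigma e)\ge1-\kappa\quad\mbox{for all }\sigma\ge T.
\end{equation}
Let $\mathcal U$ be the closure in $C^2_{loc}$ of the set of translates of $u$. It is compact by (R), and every $v\in\mathcal U$ satisfies \eqref{eq} and \eqref{exit}. For $t>0$ define
$$\omega(t):=\sup_{x\in\R^n}\big(u(x)-u(x+te)\big)=\max_{v\in\mathcal U}\big(v(0)-v(te)\big).$$
This function is continuous, and we have to show that $\omega\le0$.

Suppose that $\omega(t)>0$, and let $v_t\in\mathcal U$ attain the maximum. Then $v_t-v_t(\cdot+te)$ has a positive global maximum at $0$, so by \eqref{eq}
$$v_t(0)>v_t(te),\qquad W'(v_t(0))\le W'(v_t(te)).$$
By \eqref{cvx} the two values cannot both lie in $[-1,-1+\kappa]$, nor both in $[1-\kappa,1]$. That is,
$$v_t(0)>-1+\kappa,\qquad v_t(te)<1-\kappa.$$
Hence $|v_t(q)|<1-\kappa$ at some point $q$ of the segment $[0,te]$. By \eqref{exit} and the last two inequalities, both endpoints are at distance less than $T$ from $q$. We conclude that $t<2T$ and
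\begin{equation}\label{ends}
\pm v_t(\pm\sigma e)\ge1-\kappa\qquad\mbox{for all }\sigma\ge2T.
\end{equation}

If the set $\{\omega>0\}$ is not empty, let $t^*\in(0,2T]$ be its supremum, so that $\omega(t^*)=0$. Take $t_j\to t^*$ in this set such that $v_{t_j}\to v\in\mathcal U$. The function $v(\cdot+t^*e)-v$ is nonnegative and vanishes at $0$. By \eqref{eq} its fractional Laplacian also vanishes at $0$, so it is identically zero. Thus $v$ is periodic in the direction $e$. This is impossible, since $v$ inherits \eqref{ends}. The claim is proved.

\medskip

Letting $e$ approach the horizontal directions, we get $\p_eu\ge0$ for all $e\perp e_n$. Applied to $e$ and $-e$, this shows that $u$ depends only on $x_n$. Moreover $u$ is nondecreasing, and it has limits $\pm1$ by Claim 1 and Lemma \ref{decay}. Hence $u=g(x_n)$ by (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{IF}]
Let $p=0$ and $\xi=e_n$. We choose first $\lambda$ small, then a large constant $K\ge2$, and finally $\delta_0$ small depending on $K$. The constants $C$ below do not depend on these choices.

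We rescale by the height of the slab:
$$\theta:=\delta l,\qquad L:=\frac1{2\delta},\qquad v(x):=u(\theta x).$$
Then $\pm v>0$ in $B_{2L}\cap\{\pm x_n>1\}$. The hypothesis $\delta\ge l^{-\alpha}$ gives
\begin{equation}\label{thL}
\theta^\gamma\ge\delta^{\gamma-5}\ge L^4.
\end{equation}
In particular $L$ and $\theta$ are as large as we wish compared with $K$.

Let
$$S:=\{v=0\}\cap B_{2L}\cap\{|x'|\le L\}.$$
This is a compact subset of $\{|x_n|\le1\}$ which contains $0$. Each vertical chord of $B_{2L}$ over a point of $\overline{B'_L}$ meets $S$. On such a chord, $v$ is positive above the highest point of $S$ and negative below the lowest one.

For $y'\in\p B_L'$ let $w(y'):=\max\{y_n:(y',y_n)\in S\}$. This function is upper semicontinuous, and we let $h$ be its Poisson integral:
$$h(x'):=c_n\,b(x')\int_{\p B_L'}\frac{w(y')}{|x'-y'|^{n-1}}\,d\mathcal H^{n-2}(y'),\qquad b(x'):=\frac{L^2-|x'|^2}{L}.$$
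In $B_L'$ we have $b\le L$, $|\nabla b|\le2$ and $\operatorname{dist}(\cdot,\p B_L')\ge b/2$. Since $h$ is harmonic and $|h|\le1$,
\begin{equation}\label{Dh}
|D^kh|\le Cb^{-k},\qquad k=1,2,3.
\end{equation}
We show that $S$ is close to the graph of $h$, first near the lateral boundary and then in the interior.

\medskip

{\it Claim 1:} If $x\in S$ and $0<b(x')\le2K$, then $|x_n-h(x')|\le C/K$.

\medskip

{\it Proof:} We apply Lemma \ref{slab} to $u(\theta x+\cdot)$ with $N=2K^2$, which is allowed once $\theta\ge M$ and $L\ge M+1$. It gives
$$|w(y')-x_n|\le1/K\qquad\mbox{if}\quad y'\in\p B_L',\quad|y'-x'|\le K^2.$$
On the rest of the sphere $|w-x_n|\le2$, and there the Poisson kernel has mass
$$c_n\,b(x')\int_{\p B_L'\cap\{|y'-x'|>K^2\}}\frac{d\mathcal H^{n-2}(y')}{|x'-y'|^{n-1}}\le\frac{C\,b(x')}{K^2}\le\frac CK.$$
Here we summed over dyadic annuli, using $\mathcal H^{n-2}(\p B'_L\cap B'_r(x'))\le Cr^{n-2}$. The total mass of the kernel is $1$, and the claim follows.

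\medskip

{\it Claim 2:} If $x\in S$ and $b(x')\ge K$, then $|x_n-h(x')|\le C/K$.

\medskip

{\it Proof:} We use the barrier
$$f:=h-\frac1b.$$
By \eqref{Dh} and $|D^k(1/b)|\le Cb^{-1-k}$, for large $K$ we have
\begin{equation}\label{Df}
|D^kf|\le Cb^{-k}\le1\qquad\mbox{in }\{b\ge K\},\qquad k=1,2,3.
\end{equation}
A direct computation gives
\begin{equation}\label{super}
\triangle f=-b^{-3}\left(8\,\frac{|x'|^2}{L^2}+2(n-1)\Big(1-\frac{|x'|^2}{L^2}\Big)\right)\le-2b^{-3}.
\end{equation}

Let $\bar x$ maximize $x_n-f(x')$ on the compact set $S\cap\{b(x')\ge K\}$, and suppose that $b(\bar x')>2K$. Then $B_1'(\bar x')\subset\{b\ge K\}$, and in $B_1(\bar x)$ the function $v$ is positive above the vertical translate of the graph of $f$ through $\bar x$. By \eqref{Df} we can apply Proposition \ref{visc} at the point $\theta\bar x$, with $\rho=\theta$. In the rescaled variables, and by \eqref{thL}, it gives
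$$H[f](\bar x')\ge-C\theta^{-\gamma}\ge-CL^{-4}\ge-Cb(\bar x')^{-4}.$$
Using \eqref{Df} once more, at $\bar x'$ we obtain
$$\triangle f=\sqrt{1+|\nabla f|^2}\;H[f]+\frac{\nabla f\cdot D^2f\,\nabla f}{1+|\nabla f|^2}\ge-Cb^{-4}.$$
This contradicts \eqref{super} if $K$ is large.

Therefore $K\le b(\bar x')\le2K$, and Claim 1 applies at $\bar x$. For every $x\in S$ with $b(x')\ge K$ we get
$$x_n-h(x')\le x_n-f(x')\le\bar x_n-h(\bar x')+\frac1K\le\frac CK.$$
The lower bound is proved in the same way, with the barrier $h+1/b$ touching from below. The claim is proved.

\medskip

Since $0\in S$, Claim 2 gives $|h(0)|\le C/K$. For $|x'|\le2\lambda L$ we have $b(x')\ge3L/4\ge K$. By Claim 2, \eqref{Dh} and Taylor's formula,
$$|x_n-\nabla h(0)\cdot x'|\le C\Big(\lambda^2+\frac1K\Big)\le\frac\lambda2\qquad\mbox{on }S\cap\{|x'|\le2\lambda L\},$$
provided that we take $\lambda$ small and then $K$ large.

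Let $\bar\xi$ be the unit vector in the direction of $(-\nabla h(0),1)$. By \eqref{Dh}, $|\bar\xi-e_n|\le C/L\le C\delta$. A point $x\in B_{2\lambda L}$ with $x\cdot\bar\xi>\lambda/2$ lies above all points of $S$ on its vertical chord, so $v(x)>0$. Likewise $v(x)<0$ if $x\cdot\bar\xi<-\lambda/2$. In the original variables this says that $u$ is $\delta/2$-flat in $B_{\lambda l}$ in the direction $\bar\xi$.
\end{proof}

\end{document}
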